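\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{excont}{Example 1 (Continued)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{\textsc{Almost Euclidean Subsets of $L_p$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} At any fixed distortion below $2$, the largest subset of an $n$-point metric space that embeds in Hilbert space may have only $O(\log n)$ points. This paper shows that there is no such barrier in $L_p$, and determines what replaces it. For $1\le p<\infty$, every $n$-point subset of $L_p$ contains $n^{c_p\eps^2}$ points that embed with distortion $1+\eps$ in an ultrametric space, and hence in Hilbert space. The order $\eps^2$ is optimal for ultrametric subsets for every $p$, and for Euclidean subsets for every $p\ne2$. The lower bound extends to measures and to Hausdorff dimension. Finally, the conclusion can fail after an arbitrarily small change of norm.

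\section{Introduction}

Dvoretzky's theorem says that a $k$-dimensional normed space has an almost Euclidean subspace of dimension of order $\log k$. Figiel, Lindenstrauss and Milman \cite{FLM} showed that for subspaces of $L_p$ with $p<\infty$, the logarithm improves to a power of $k$. The first result has a well-known metric counterpart. Every $n$-point metric space has an almost Euclidean subset with order $\log n$ points \cite{BFM}, and this order cannot be improved at any distortion below $2$ \cite{BLMN}. These theorems leave open whether the second result has a counterpart too. Must $n$ points of $L_p$ contain polynomially many that are almost Euclidean, and if so, with what exponent?

I answer both questions. For $1\le p<\infty$ and $p\neq2$, the number of points that one can always find with distortion $1+\eps$ is
\begin{equation}\label{answer}
n^{\Theta_p(\eps^2)}
\end{equation}
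once $n$ is large. There is no assumption on the dimension or on the range of the distances. The subsets constructed are almost ultrametric, which is a nontrivial conclusion even when $p=2$.

To see where $\eps^2$ comes from, picture $n$ unit vectors in Hilbert space with mean zero. Suppose that a fraction $1/m$ of them have inner product at least $\eps$ with some unit vector. These points lie in a ball of squared radius $1-\eps^2$, so we may keep only them, recenter, and look again. This can happen only about $\eps^{-2}$ times. If $m=n^{c\eps^2}$, many points are left when it stops. Every direction is then nearly orthogonal to nearly all of them, and a random sample of polynomial size has almost constant inner products.

Two things separate this picture from a proof of \eqref{answer}. First, for $p>2$ the same step gains only $\eps^p$. I recover $\eps^2$ by writing $\|x-y\|_p^p$ as a symmetrized pairing of $L_q$ with its dual, for some $1<q\le2$, and arguing only on the $L_q$ side. Second, a general set has many scales. Treating them separately requires a gap of ratio $\eps$ after each one, which costs a factor $\log(1/\eps)$ in the exponent. I instead handle $\log(1/\eps)$ scales at once, through a branching process whose states are concentrated measures.

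I then show that a random set cannot do better than \eqref{answer}, even when arbitrary embeddings into Hilbert space are allowed. The last result explains why the theorem is stated for $L_p$ and not for spaces of finite cotype, where its linear counterpart holds.

\subsection{Outline and Related Literature}

Section \ref{setup} gives the definitions. The lower bound is stated in Section \ref{lower} and the matching upper bound in Section \ref{upper}. Section \ref{norms} concerns equivalent norms. All proofs are in the appendix.

The metric problem is due to Bourgain, Figiel and Milman \cite{BFM}. Bartal, Linial, Mendel and Naor \cite{BLMN} found the transition from logarithmic to polynomial size at distortion $2$, and also studied particular spaces such as the discrete cube. Their bounds for large distortion were sharpened in \cite{MN07,NT}. Mendel and Naor \cite{MN13a,MN13b} proved versions for Hausdorff dimension and for measures, and showed that the former also fails below distortion $2$. I use their theorem as a first step. To my knowledge, no polynomial bound at distortion $1+\eps$ has been stated for arbitrary finite subsets of $L_1$, nor, with an ultrametric target, for those of Hilbert space.

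Several ideas in the proofs come from elsewhere. The recentering argument sketched above is the one that Andoni and Razenshteyn \cite{AR} use for nearest neighbor search. Decompositions of a measure into concentrated pieces appear in the work of Austin \cite{Austin} and Eldan \cite{Eldan}, and the passage from an entropy inequality to subgaussian tails follows Bobkov and G\"otze \cite{BG}. Reducing a weighted statement to an unweighted one, and discarding scales to create gaps, are devices of \cite{BLMN}. The upper bound compares independent with correlated pairs, as Chakrabarti and Regev \cite{CR} do for the Gap-Hamming problem, and then applies the container algorithm of Kleitman and Winston \cite{KW}. Qualitatively, the result parallels two known facts: $L_p$ is stable in the sense of Krivine and Maurey \cite{KM}, and stable graphs have homogeneous sets of polynomial size \cite{MS}.

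\section{Definitions and Setup}\label{setup}

Fix $1\le p<\infty$, and let $L_p$ be the real space $L_p[0,1]$, which contains $\ell_p$ isometrically. Write $d$ for the distance and $B(x,r)$ for the closed ball. Logarithms are natural. The letters $c$ and $C$ denote positive constants that depend only on $p$ and may change from line to line. For a probability measure $\pi$, the mean of a function $f$ is $\pi(f)$, and $\KL$ denotes relative entropy.

A metric $\rho$ is an \emph{ultrametric} if $\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}$ for all $x,y,z$. For a metric space $(S,d)$, let $c_U(S)$ be the infimum of those $\Delta$ for which $d\le\rho\le\Delta d$ for some ultrametric $\rho$ on $S$. Define $c_2(S)$ in the same way, with $\rho$ ranging over the metrics of subsets of Hilbert space. Separable ultrametric spaces embed isometrically in Hilbert space \cite{TV}, so $c_2(S)\le c_U(S)$ for $S\subseteq L_p$.

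\begin{definition}
The \textbf{Euclidean Ramsey function} $R^E_p(n,\eps)$ is the largest $m$ such that every $n$-point subset of $L_p$ has an $m$-point subset $S$ with $c_2(S)\le1+\eps$. The \textbf{ultrametric Ramsey function} $R^U_p(n,\eps)$ is defined likewise, with $c_U$ in place of $c_2$.
\end{definition}

Thus $R^U_p\le R^E_p$, and $R^E_2(n,\eps)=n$.

\begin{example}
Draw $n$ independent uniform points from $\{-1,1\}^D\subset\ell_1$, where $D$ is a large constant multiple of $\log n$. A given distance differs from $D$ by more than $\eps D/3$ with probability at most $2e^{-\eps^2D/18}$. Hence, for a small $c$, the first $n^{c\eps^2}$ points are likely to be equilateral up to a factor $1+\eps$. Here it is enough to sample. In a general set, a sample inherits all the irregularity of the whole.
\end{example}

\section{Polynomial Subsets}\label{lower}

The main theorem is stated for measures, so that it covers cardinality and dimension together.

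\begin{theorem}\label{main}
For every $1\le p<\infty$ there is $c_p>0$, and for every $\eps\in(0,1)$ there is $A=A(p,\eps)$, with the following property. If $X\subset L_p$ is compact and $\mu$ is a Borel probability measure on $X$, then there are a compact set $S\subseteq X$ and a Borel probability measure $\nu$ on $S$ such that
\begin{itemize}
\item[(i)] $c_U(S)\le1+\eps$;
\item[(ii)] $\nu(B(x,r))\le\mu(B(x,Ar))^{c_p\eps^2}$ for all $x\in X$ and $r\ge0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For all $n$ and $\eps\in(0,1)$,
\[R^E_p(n,\eps)\ge R^U_p(n,\eps)\ge n^{c_p\eps^2}.\]
Moreover, a compact set $X\subset L_p$ of Hausdorff dimension greater than $s>0$ has a compact subset $S$ with $c_U(S)\le1+\eps$ and Hausdorff dimension at least $c_p\eps^2s$.
\end{corollary}

The geometry of $L_p$ enters only through the following special case. In it, the set is already ultrametric up to a constant and has $O(\log(1/\eps))$ scales. Here $K\ge2$ is the absolute constant of fact (F1) in the appendix.

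\begin{proposition}\label{block}
Let $\eps$ be sufficiently small in terms of $p$. Suppose that a finite set $Y\subset L_p$ carries an ultrametric $\rho$ with $d\le\rho\le Kd$, whose nonzero values lie in $((\eps/K)^2,1]$. Then some $S\subseteq Y$ has $|S|\ge|Y|^{c\eps^2}$ and $c_U(S)\le1+C\eps$.
\end{proposition}

\section{The Size of the Exponent}\label{upper}

Ultrametric spaces are a very small part of Euclidean geometry, so one might expect other Euclidean subsets to be much larger. They can improve the exponent by at most a constant factor.

\begin{theorem}\label{sharp}
For every $1\le p<\infty$ there is $C_p$ such that, for every $\eps\in(0,1)$ and all sufficiently large $n$,
\begin{itemize}
\item[(i)] $R^E_p(n,\eps)\le n^{C_p\eps^2}$ if $p\ne2$;
\item[(ii)] $R^U_p(n,\eps)\le n^{C_p\eps^2}$.
\end{itemize}
\end{theorem}

Corollary \ref{cor} and Theorem \ref{sharp} together give \eqref{answer}.

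\begin{excont}
For $p=1$, the random subset of the cube is the set that proves Theorem \ref{sharp}. Correlating two random points by a small amount $t$ lowers their squared $\ell_1$ distance by a proportion of about $2t$. It lowers the mean squared distance between their images in Hilbert space by a proportion of at most $t$. Pairs with correlation $t$ have frequency about $e^{-t^2D/2}$, so a set with $e^{Ct^2D}$ points should reveal the mismatch. The proof shows that no choice of subset can hide it. For $p>2$, the random signs are replaced by sparse ones.
\end{excont}

\begin{remark}
The results determine the dependence of the exponent on $\eps$ for fixed $p$. I do not determine its dependence on $p$.
\end{remark}

\section{Equivalent Norms}\label{norms}

In the linear theory, finite cotype already gives almost Euclidean subspaces of polynomial dimension \cite{FLM}. No hypothesis of this kind suffices for finite sets, because the random metrics of \cite{BFM,BLMN} fit inside a slight perturbation of Hilbert space.

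\begin{proposition}\label{renorm}
Let $0<\eps<\delta\le1$. There is a norm on $\ell_2$, within a factor $1+\delta$ of a Hilbert norm, in which for every $n$ there is an $n$-point set whose subsets $S$ with $c_2(S)\le1+\eps$ all have $O_{\eps,\delta}(\log n)$ points.
\end{proposition}

\appendix
\section{Proofs}

\subsection{Preliminary Results}

I use the following published facts.
\begin{itemize}
\item[(F1)] \cite{MN13b} There is an absolute constant $K\ge2$ with the following property. For every compact metric space $(X,d)$ with a Borel probability $\mu$, there are a compact $X_0\subseteq X$, an ultrametric $\rho$ on $X_0$ with $d\le\rho\le Kd$, and a Borel probability $\mu_0$ on $X_0$ such that $\mu_0(B(x,r))\le\mu(B(x,Kr))^{1/2}$ for all $x\in X$ and $r>0$.
\item[(F2)] \cite{BCL} In any $L_q$ space with $1<q\le2$,
\[\|a+b\|^2+\|a-b\|^2\ge2\|a\|^2+2(q-1)\|b\|^2.\]
\item[(F3)] \cite{Marton} Let $P$ be a product measure on words of length $D$ over a finite alphabet. Any probability $\pi$ can be coupled with $P$ so that the expected Hamming distance is at most $\sqrt{D\,\KL(\pi\|P)/2}$.
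\item[(F4)] \cite{JL} Any $n$ points of Hilbert space embed with distortion $1+\eps$ in Euclidean space of dimension $O(\eps^{-2}\log n)$.
\item[(F5)] \cite{Howroyd} A compact metric space of Hausdorff dimension greater than $s$ carries a Borel probability $\mu$ with $\mu(B(x,r))=O(r^s)$, uniformly in $x$.
\end{itemize}
I also use two classical bounds. By Jung's theorem, a Euclidean set of diameter $\Delta$ lies in a ball of radius $\Delta/\sqrt2$. By Ramsey's theorem, any coloring of the pairs of $t^{ts}$ points with $t\ge2$ colors has a monochromatic $s$-point set.

\begin{lemma}\label{chain}
If $d(x_0,x_k)\le\Delta\max_i d(x_{i-1},x_i)$ for every finite sequence $x_0,\dots,x_k$ in $S$, then $c_U(S)\le\Delta$.
\end{lemma}

\begin{proof}
Let $\rho(x,y)$ be $\Delta$ times the infimum of $\max_i d(x_{i-1},x_i)$ over sequences from $x$ to $y$. Then $d\le\rho\le\Delta d$, and concatenating sequences shows that $\rho$ is an ultrametric.
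\end{proof}

\begin{lemma}\label{factor}
Let $q=p/(p-\frac12)\in(1,2]$ and $\theta=1/(8p)$. There are a constant $\Gamma=\Gamma(p)>0$ and maps $u,v$ from the unit ball of $L_p$ into the unit balls of an $L_q$ space and of its dual, both $\theta$-H\"older with constant $1$, such that
\[\|x-y\|_p^p=\Gamma\big(\ip{u(x)}{v(y)}+\ip{u(y)}{v(x)}\big).\]
\end{lemma}

\begin{proof}
For nonzero reals $s,t$, put
\[k(s,t)=\big(|s-t|^p-|s|^p-|t|^p\big)\frac{|s|^p}{|s|^p+|t|^p},\]
and let $k(s,t)=0$ if $st=0$. Then $|s-t|^p=|s|^p+|t|^p+k(s,t)+k(t,s)$. For $st\ne0$,
\[k(s,t)=|s|^{p-1/2}|t|^{1/2}\,h_{\sgn(st)}\big(\log|t/s|\big),\qquad
h_\pm(z)=\frac{|1\mp e^z|^p-1-e^{pz}}{e^{z/2}(1+e^{pz})}.\]
The functions $h_\pm$ are locally Lipschitz, and they and their derivatives are $O(e^{-|z|/2})$. By Plancherel's theorem, $(1+|\omega|)\widehat h_\pm(\omega)$ is square integrable. By Cauchy--Schwarz, $(1+|\omega|)^{1/4}\widehat h_\pm(\omega)$ is therefore integrable.

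Write $h_\pm=h_0\pm h_1$, apply Fourier inversion to $h_0$ and $h_1$, and expand the cosine of a difference. This gives a finite measure space $(W,\sigma)$ with
\[h_{\sgn(st)}\big(\log|t/s|\big)=\int_W f_w(s)g_w(t)\,d\sigma(w),\qquad \int_W(1+|\omega_w|)^{1/4}\,d\sigma(w)<\infty.\]
Each of $f_w,g_w$ has the form $\cos(\omega_w\log|s|+\phi)$ for some phase $\phi$, possibly multiplied by $\sgn(s)$. On $[0,1]\times W$, define
\[u_0(x)=|x|^{p-1/2}f_w(x)\in L_q,\qquad v_0(y)=|y|^{1/2}g_w(y)\in L_{2p}=L_q^*,\]
with value zero where $x$ or $y$ vanishes. These maps are bounded on the unit ball, and $\ip{u_0(x)}{v_0(y)}=\int_0^1k(x,y)$.

For continuity, let $F_w(s)$ be $|s|^af_w(s)$ with $a=p-\frac12$, or $|s|^ag_w(s)$ with $a=\frac12$. For $M=\max\{|s|,|s'|\}>0$,
\[|F_w(s)-F_w(s')|\le CM^a\min\{1,(1+|\omega_w|)|s-s'|/M\}.\]
This is trivial when $|s-s'|\ge M/2$, and otherwise follows from the mean value theorem. Since $\min\{1,z\}^{p/a}\le z^{1/4}$ for $z\ge0$,
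\[\int_W|F_w(s)-F_w(s')|^{p/a}\,d\sigma\le C|s-s'|^{1/4}M^{p-1/4}.\]
Integrating over $[0,1]$ and using H\"older's inequality shows that $u_0$ and $v_0$ are H\"older on the unit ball, with exponent $a/(4p)\ge\theta$. Finally, add an atom of mass one to the measure space, on which $u_0(x)=1$ and $v_0(y)=\|y\|_p^p$, and divide both maps by a large constant.
\end{proof}

In the next two lemmas, $1<q\le2$, $\lambda\ge1$, and $\nu$ is a probability on a finite set. The maps $U$ and $V$ send this set into the unit balls of an $L_q$ space and of its dual. Call a probability $\pi$ \textbf{$\lambda$-flat} for $(U,V)$ if, with $\bar U=\pi(U)$,
\begin{itemize}
\item[(a)] $\log\pi\big(e^{\ip{U-\bar U}{\xi}}\big)\le\|\xi\|^2/(4(q-1)\lambda)$ for every $\xi\in L_q^*$;
\item[(b)] the function $\ip{\bar U}{V}$ varies by at most $5/((q-1)\sqrt\lambda)$ on $\supp\pi$.
\end{itemize}

\begin{lemma}\label{flat}
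There is a $\lambda$-flat $\pi$ with $\pi\le e^{10\lambda}\nu$.
\end{lemma}

\begin{proof}
The function $\Psi=\|\cdot\|_q^2$ is continuously differentiable, with $\|\Psi'(a)\|=2\|a\|$. Let $T_a(b)=\Psi(a)+\ip{b-a}{\Psi'(a)}$. By (F2), the function $t\mapsto\Psi(a+th)-(q-1)t^2\|h\|^2$ is convex for every $h$, so
\begin{equation}\label{convex}
\Psi(b)\ge T_a(b)+(q-1)\|b-a\|^2.
\end{equation}

Put $w=\lambda^{-1/2}$. Call $(\pi,a)$ feasible if $\supp\pi\subseteq\supp\nu$, the vector $a$ lies in the convex hull of $0$ and the values of $U$, and $\ip aV$ varies by at most $w$ on $\supp\pi$. The feasible pairs form a compact set. Choose one that maximizes
\[G(\pi,a)=\lambda\Psi(\pi(U))+\lambda T_a(\pi(U))-\KL(\pi\|\nu),\]
and write $\bar U=\pi(U)$. The pair $(\nu,0)$ is feasible and has $G\ge0$. Hence $\KL(\pi\|\nu)\le2\lambda$.

Every $\pi'$ supported in $\supp\pi$ is feasible with the same $a$. The first-order condition therefore says that, on $\supp\pi$,
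\[\log(\pi/\nu)=\lambda\ip{U}{\Psi'(\bar U)+\Psi'(a)}+\text{constant}.\]
This function varies by at most $8\lambda$ and has $\pi$-mean at most $2\lambda$, so $\pi\le e^{10\lambda}\nu$. The same identity gives
\[0\ge G(\pi',a)-G(\pi,a)=\lambda\big(\Psi(\pi'(U))-T_{\bar U}(\pi'(U))\big)-\KL(\pi'\|\pi).\]
By \eqref{convex}, $\KL(\pi'\|\pi)\ge(q-1)\lambda\|\pi'(U)-\bar U\|^2$. Property (a) follows from the formula $\log\pi(e^f)=\max_{\pi'}\{\pi'(f)-\KL(\pi'\|\pi)\}$.

For (b), let $z=\|\bar U-a\|/w$. The function $\ip{\bar U}V$ varies by at most $(1+2z)w$ on $\supp\pi$. Split the support into at most $2+2z$ parts, on each of which it varies by at most $w$. Let $t_i$ be their masses and $\pi_i$ the conditional measures. Each $(\pi_i,\bar U)$ is feasible. By convexity of $\Psi$ and the chain rule for entropy,
\[G(\pi,a)\ge\sum_it_iG(\pi_i,\bar U)\ge2\lambda\Psi(\bar U)-\KL(\pi\|\nu)-\log(2+2z).\]
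On the other hand, \eqref{convex} gives $G(\pi,a)\le2\lambda\Psi(\bar U)-\KL(\pi\|\nu)-(q-1)z^2$. Thus $(q-1)z^2\le\log(2+2z)\le1+z$. This forces $z\le2/(q-1)$, and (b) follows.
\end{proof}

\begin{lemma}\label{decomp}
There is a random $\lambda$-flat measure $\pi$, taking finitely many values, such that always $\pi\le e^{11\lambda}\nu$, and $\E\pi\le2\nu$.
\end{lemma}

\begin{proof}
Start with the remainder $\sigma=\nu$. While $\sigma$ has mass greater than $\frac12$, apply Lemma \ref{flat} to its normalization. This gives a flat $\pi\le2e^{10\lambda}\sigma\le e^{11\lambda}\nu$. Subtract $\frac12e^{-10\lambda}\pi$ from $\sigma$ and repeat. The process stops after finitely many steps, having removed mass at least $\frac12$. Choose uniformly among the measures produced.
\end{proof}

\begin{lemma}\label{weights}
Let $0<\beta\le1$. Suppose that certain subsets of a finite set $Y$, including all those with at most two points, are called good, and that every $Z\subseteq Y$ has a good subset with at least $|Z|^\beta$ points. Then for any positive weights $w$ on $Y$ there is a good $S$ with
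\[\sum_{y\in S}w(y)^{\beta/4}\ge\Big(\sum_{y\in Y}w(y)\Big)^{\beta/4}.\]
\end{lemma}

\begin{proof}
Assume that $|Y|\ge2$ and that the weights $w_1\ge w_2\ge\cdots$ sum to one. If $w_k\ge k^{-4}$ for some $k\ge2$, apply the hypothesis to the $k$ heaviest points. Otherwise $1-w_1\le\sqrt{w_2}\sum_{k\ge2}k^{-2}\le\sqrt{w_2}$, and the two heaviest points suffice.
\end{proof}

\subsection{Proof of Proposition \ref{block}}

\begin{proof}
If $\log|Y|\le\eps^{-2}$, a set of at most two points suffices. Assume that $\log|Y|>\eps^{-2}$.

\medskip\noindent\textbf{Step 1: A regular tree.} Let $r_j=K^{-j}$, and let $J=O(\log(1/\eps))$ be the least integer with $r_J\le(\eps/K)^2$. The \emph{cells} of level $j$ are the classes of the equivalence relation $\rho\le r_j$. They form a tree with root $Y$, whose cells of level $J$ are singletons.

For $j=J-1,\dots,0$ in turn, group the surviving cells of level $j$ by their number of children, rounded down to a power of two. Keep the group with the most points, and trim each of its cells to that number of children. The surviving cells of level $j+1$ all have the same size, so each step loses a factor of at most $2\log_2(2|Y|)$. As $\eps$ is small, at least $|Y|^{1/2}$ points remain. Next, keep only one child of every cell at the even levels, or else at the odd levels, whichever leaves more points.

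From now on, cells are restricted to the remaining set. Every cell of level $j<J$ has the same number $e^{H_j}$ of children, no two consecutive $H_j$ are positive, and
\[H:=\sum_{j<J}H_j\ge\tfrac14\log|Y|.\]
If $H_l>0$ and $x,y$ lie in one cell of level $l$, then
\begin{equation}\label{sep}
d(x,y)>r_{l+2}\ \text{ if they lie in different children},\qquad d(x,y)\le r_{l+2}\ \text{ otherwise}.
\end{equation}

Let $L\ge1$ be a constant, depending only on $p$, that is fixed in Step 4. Suppose first that $H<48LJ\eps^{-2}$. Some level has $H_l\ge\eps^{-2}/(4J)$. Take one point from each child of a cell of that level. Their distances lie in $(r_{l+2},r_l]$, which is covered by $O(1/\eps)$ intervals of ratio $1+\eps$. For small $\eps$, Ramsey's theorem gives at least $\eps^{-1/2}$ points whose distances lie in one interval. This is enough, since $\log|Y|\le C\eps^{-2}\log(1/\eps)$. So assume that
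\begin{equation}\label{large}
H\ge48LJ\eps^{-2}.
\end{equation}

\noindent\textbf{Step 2: A Markov chain of flat measures.} Take $u,v,\theta,\Gamma$ from Lemma \ref{factor}, and let $\alpha=K^{-\theta/3}$. For $j<J$, define
\[\lambda_j=L\eps^{-2}+\frac{1-\alpha}{96}\sum_{i<J}\alpha^{|i-j|}H_i,\qquad m_j=\big\lceil e^{c_1\eps^2\lambda_j/4}\big\rceil,\]
where $c_1\in(0,1]$ is fixed in Step 3 and depends only on $p$. By the definition and \eqref{large},
\begin{equation}\label{profile}
\lambda_j\le\alpha^{-|i-j|}\lambda_i,\qquad\sum_{j<J}\lambda_j\le H/24.
\end{equation}

Fix a point $z_A$ in each cell $A$. If $A$ has level $l$, put $u_A(x)=u((x-z_A)/r_l)$ and $v_A(x)=v((x-z_A)/r_l)$ for $x\in A$. Then
\begin{equation}\label{kernel}
\frac{d(x,y)^p}{\Gamma r_l^p}=\ip{u_A(x)}{v_A(y)}+\ip{u_A(y)}{v_A(x)}\qquad(x,y\in A).
\end{equation}
On a subcell of level $j$, both $u_A$ and $v_A$ vary by at most $\alpha^{3(j-l)}$ in norm. For a cell $B$ of level $j<J$, with ancestors $A_0,\dots,A_{j-1}$, define
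\begin{align*}
U_B(x)&=(1-\alpha)\Big(\big(\alpha^{-2(j-l)}(u_{A_l}(x)-u_{A_l}(z_B))\big)_{l<j},\ u_B(x)\Big),\\
V_B(x)&=\big(0,\dots,0,v_B(x)\big).
\end{align*}
These maps take values in the unit balls of an $\ell_q$-sum of $L_q$ spaces, itself an $L_q$ space, and of its dual.

A \emph{state} of level $j<J$ is a probability $\pi$ on a cell $B$ of level $j$ that is $\lambda_j$-flat for $(U_B,V_B)$. A state of level $J$ is a point mass. For a state of level $j<J$ and any cell $A\supseteq B$ of level $l\le j$, property (a) gives
\begin{equation}\label{mgf}
\log\pi\big(e^{\ip{u_A-\pi(u_A)}{\xi}}\big)\le C\alpha^{4(j-l)}\|\xi\|^2/\lambda_j.
\end{equation}

Call $\pi$ \emph{narrow} if the children $B'$ of $B$ with $\pi(B')>m_j^{-3}$ have total mass at least $\frac12$. In that case these children are \emph{eligible}. Otherwise call $\pi$ \emph{wide}, and let the eligible children be those with
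\[\tfrac14e^{-H_j}\le\pi(B')\le m_j^{-3}.\]
In both cases the eligible children have total mass at least $\frac14$.

To move from $\pi$, choose an eligible child $B'$ with probability proportional to $\pi(B')$. Then draw a state $\pi'$ of level $j+1$ from the distribution that Lemma \ref{decomp} gives for $\pi(\cdot\mid B')$. If $j+1=J$, take the point mass on $B'$. This defines a Markov chain. With the convention $\lambda_J=0$,
\begin{equation}\label{step}
\E[\pi'\mid\pi]\le8\pi,\qquad\pi'\le e^{11\lambda_{j+1}}\,\pi/\pi(B').
\end{equation}

\noindent\textbf{Step 3: Two independent runs.} Let $(\pi_i)$ and $(\pi'_j)$ be independent runs of the chain from one state of level $l$, on a cell $A$. They end at point masses on some $x$ and $y$. For $l\le i,j<J$, put
\[a_i=\pi_{i+1}(u_A)-\pi_i(u_A),\qquad b_l=\pi'_{l+1}(v_A),\qquad b_j=\pi'_{j+1}(v_A)-\pi'_j(v_A)\quad(j>l).\]
Then $\|b_j\|\le\alpha^{3(j-l)}$, and
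\begin{equation}\label{double}
\ip{u_A(x)-\pi_l(u_A)}{v_A(y)}=\sum_{i,j}\ip{a_i}{b_j}.
\end{equation}
Say that the ordered pair of runs \emph{fails at $(i,j)$} if $|\ip{a_i}{b_j}|>\eps\alpha^{(i-l)+(j-l)}$. With $s=\max\{i,j\}-l$, this event depends only on the first $s+1$ moves of each run.

By Jensen's inequality, \eqref{step} and \eqref{mgf}, every fixed $\xi$ satisfies
\[\E e^{\ip{a_i}\xi}\le8\exp\big(C\alpha^{4(i-l)}\|\xi\|^2/\lambda_i\big).\]
Condition on the second run and take $\xi$ to be a multiple of $b_j$. Chernoff's bound shows that failure at $(i,j)$ has probability at most
\[16\exp\big(-c\eps^2\lambda_i\alpha^{-2(i-l)-4(j-l)}\big)\le16\exp\big(-c\eps^2\lambda_i\alpha^{-2s}\big).\]
By \eqref{profile}, $\lambda_l+\dots+\lambda_{l+s}\le(s+1)\alpha^{-s}\lambda_i\le\alpha^{-2s}\lambda_i/(1-\alpha)$. Therefore
\begin{equation}\label{fail}
\Pr[\text{failure at }(i,j)]\le16\exp\big(-c_1\eps^2(\lambda_l+\dots+\lambda_{l+s})\big)
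\end{equation}
for some $c_1\in(0,1]$ that depends only on $p$, and not on $L$ or on the numbers $m_j$. This fixes $c_1$.

\medskip\noindent\textbf{Step 4: Branching.} To each state $\pi$ I attach a random tree $\mathcal T(\pi)$ whose nodes carry states. The construction is by downward induction on the level $l$ of $\pi$. At level $J$, the tree is a single node. If $\pi$ is narrow, make one move from $\pi$ and attach the tree of the resulting state. If $\pi$ is wide, make $m_l$ independent moves, attach their trees independently, and condition on the following event:
\begin{itemize}
\item[$(*)$] The $m_l$ moves enter distinct children, and no ordered pair of root-to-leaf paths that start with different moves fails at any $(i,j)$.
\end{itemize}

I claim that $(*)$ has probability at least $\frac12$. Assume this at all deeper levels. An \emph{address} is a sequence of indices that specifies a path down from the root. In the tree of a deeper state, the probability that a fixed address of length $s$ exists and carries a given sequence of states is at most $2^s$ times the probability of that sequence under the chain. This follows by induction on $s$: before conditioning at the top node the first move has the law of the chain, and that conditioning at most doubles probabilities.

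There are at most $(m_l\cdots m_{l+s})^2$ ordered pairs of addresses of length $s+1$ with different first indices. Before conditioning on $(*)$, the two paths are independent, and their joint law is at most $4^s$ times that of two independent runs. There are $2s+1$ pairs $(i,j)$ with $\max\{i,j\}=l+s$. By \eqref{fail} and the definition of $m_j$, the probability of some failure is at most
\[\sum_{s\ge0}(2s+1)\cdot4^s\cdot4^{s+1}\cdot16\,e^{-c_1L(s+1)/2}.\]
Two moves enter the same child with probability at most $\binom{m_l}2\cdot4m_l^{-3}\le2/m_l\le2e^{-c_1L/4}$. Fix $L$ so large that both bounds are at most $\frac14$. This proves the claim.

By Lemma \ref{flat}, applied to the uniform measure, there is a state $\pi_0$ of level $0$ whose atoms are at most $e^{11\lambda_0-H}$. Take any realization of $\mathcal T(\pi_0)$, and let $S$ be the set of points at its leaves. By $(*)$, different leaves give different points.

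\medskip\noindent\textbf{Step 5: The size of $S$.} Follow a path from the root to a leaf. At a narrow state of level $j$, the chosen child has mass at least $m_j^{-3}\ge e^{-\lambda_j}$. At a wide state, it has mass at least $e^{-H_j-\lambda_j}$. The last state has an atom of mass one. Hence \eqref{step} and \eqref{profile} give
\[\sum_{j\text{ wide}}H_j\ge H-12\sum_{j<J}\lambda_j\ge H/2.\]
Since $\lambda_j\ge(1-\alpha)H_j/96$, the product of the branching numbers along every path is at least $e^{c\eps^2H}$. The reciprocals of these products sum to one over the leaves. Therefore $|S|\ge e^{c\eps^2H}\ge|Y|^{c\eps^2/4}$.

\medskip\noindent\textbf{Step 6: The distortion of $S$.} Consider a wide node, with state $\pi$ on a cell $A$ of level $l$. Call two leaves below it a \emph{cross pair} if they descend from different moves. For a cross pair $x,y$, the event $(*)$ together with \eqref{kernel} and \eqref{double} gives
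\[\Big|\frac{d(x,y)^p}{\Gamma r_l^p}-\ip{\pi(u_A)}{v_A(x)}-\ip{\pi(u_A)}{v_A(y)}\Big|\le\frac{2\eps}{(1-\alpha)^2}.\]
Both points lie in $\supp\pi$, where $\ip{\pi(u_A)}{v_A}$ varies by at most $C\eps$ by property (b). So the numbers $d(x,y)^p/r_l^p$, over all cross pairs at this node, lie in an interval of length $C\eps$. By \eqref{sep}, they exceed $K^{-2p}$. Hence any two cross distances at the node have ratio at most $1+C\eps$.

Now take a nonconstant finite sequence in $S$, and consider the last common ancestor of its terms. Some consecutive pair of terms is a cross pair there. The endpoints either form a cross pair too, or, by \eqref{sep}, are closer than every cross pair. Lemma \ref{chain} gives $c_U(S)\le1+C\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}
It is enough to treat small $\eps$ and to obtain distortion $1+C\eps$. Take $X_0,\rho,\mu_0$ from (F1). Replace $X_0$ by the support of $\mu_0$, and rescale so that $\rho\le1$. Let $\tau=\eps/K$. In this proof, the cells of \emph{generation} $k$ are the classes of the relation $\rho\le\tau^k$. Each generation consists of finitely many compact sets of positive measure.

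\medskip\noindent\textbf{Step 1: Creating gaps.} Keep the root. Suppose that a cell $Q$ of even generation has been kept. Let $Q_i$ be its children, let $Q_{ij}$ be their children, and put $s_{ij}=\mu_0(Q_{ij})^{1/2}$. Then
\[\mu_0(Q)=\sum_{i,j}s_{ij}^2\le\Big(\max_i\sum_js_{ij}\Big)\Big(\sum_i\max_js_{ij}\Big),\]
so one of the two factors is at least $\mu_0(Q)^{1/2}$. If it is the first, keep a maximizing child and all of its children. Otherwise keep every child, together with its heaviest child.

Let $X_1$ be the set of points all of whose cells are kept. Define a probability $\mu_1$ on $X_1$ by dividing $\mu_1(Q)$ among the kept $Q_{ij}$ in proportion to $s_{ij}$. By induction, $\mu_1\le\mu_0^{1/2}$ on kept cells of even generation.

Call a kept cell \emph{isolated} if it is the root or the only kept child of its parent. For each $i\ge0$, every point of $X_1$ lies in an isolated cell of generation $2i+1$ or $2i+2$. The \emph{successors} of an isolated cell $Q$ are the first isolated cells strictly below it in the tree. They partition $Q\cap X_1$ and lie at most three generations down. If $Q'$ is isolated of generation $g\ge1$, then for $x\in Q'$ and $y\in X_1\setminus Q'$,
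\begin{equation}\label{gap}
\rho(x,y)>\tau^{g-1},\qquad\text{and hence}\qquad\diam Q'\le\tau^g\le\eps\,d(x,y).
\end{equation}

\noindent\textbf{Step 2: Selecting successors.} Select the root. Given a selected cell $Q$ of generation $k$, choose a representative in $X_1$ from each of its successors. By \eqref{gap}, the nonzero values of $\rho$ on the representatives lie in $(\tau^{k+2},\tau^k]$. After rescaling, Proposition \ref{block} applies to every set of representatives. By Lemma \ref{weights}, with $\psi=c\eps^2$, we can select a family of successors $Q'$ whose representatives have $c_U\le1+C\eps$ and for which
\[\sum_{Q'}\mu_1(Q')^\psi\ge\mu_1(Q)^\psi.\]

Continue indefinitely, and let $S\subseteq X_1$ be the compact set of points that survive every selection. Define $\nu$ on $S$ by dividing $\nu(Q)$ among the selected successors in proportion to $\mu_1(Q')^\psi$. Then $\nu\le\mu_1^\psi$ on selected cells.

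\medskip\noindent\textbf{Step 3: Distortion.} Take a nonconstant finite sequence in $S$, and let $Q$ be the deepest selected cell that contains all its terms. If both endpoints lie in one successor of $Q$, some step leaves that successor. By \eqref{gap}, this step is longer than the distance between the endpoints. Otherwise, replace each term by the representative of its successor. By \eqref{gap}, a distance between points of different successors is between $1-2\eps$ and $1+2\eps$ times the distance between their representatives. An ultrametric distance never exceeds the longest step of a sequence joining its endpoints. So the hypothesis of Lemma \ref{chain} holds with $\Delta=(1+C\eps)(1+2\eps)/(1-2\eps)$, and (i) follows.

\medskip\noindent\textbf{Step 4: Balls.} Let $x\in X$ and $r>0$, and suppose that $B(x,r)$ contains a point $y\in S$. Let $k$ be the largest integer with $\tau^k\ge2Kr$. If $k\ge0$, then $B(x,r)\cap S$ lies in the cell of generation $k$ that contains $y$. That cell lies in a selected cell of generation at least $k-2$, which in turn lies in a kept cell $Q$ of even generation at least $k-3$. If $k<0$, let $Q$ be the root. In both cases $y\in Q$ and $\diam Q\le2K\tau^{-4}r$. Hence
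\[\nu(B(x,r))\le\mu_1(Q)^\psi\le\mu_0(Q)^{\psi/2}\le\mu(B(x,Ar))^{\psi/4},\qquad A=K(1+2K\tau^{-4}).\]
Letting $r$ decrease to zero gives the case $r=0$. This proves (ii).

\medskip
For the corollary, first let $\mu$ be uniform on $n$ points. By (ii) with $r=0$, every atom of $\nu$ is at most $n^{-c_p\eps^2}$, so $|S|\ge n^{c_p\eps^2}$. Next take $\mu$ from (F5). Then $\nu(B(x,r))=O(r^{c_p\eps^2s})$, and the mass distribution principle gives the bound on dimension.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Let $p\ne2$. For $0<\delta\le\frac12$, let $\zeta$ take each of the values $\pm1$ with probability $\delta$, and the value $0$ otherwise. Let $\zeta'$ be an independent copy. Put $\phi(s)=s/\sqrt{2\delta}$, so that $\phi(\zeta)$ has mean zero and variance one. Let $\kappa=\E|\zeta-\zeta'|^p$ and
\[\Lambda=-\frac1\kappa\,\E\big[|\zeta-\zeta'|^p\phi(\zeta)\phi(\zeta')\big]=\frac{2^p}{4-8\delta+2^{p+1}\delta}.\]
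If $p<2$, take $\delta=\frac12$, so that $\Lambda=1$. If $p>2$, take $\delta$ small, so that $\Lambda$ is close to $2^{p-2}>p/2$. In either case we may fix $\delta=\delta(p)$ with
\[g:=2\Lambda/p-1>0.\]
Let $P$ be the law of $D$ independent copies of $\zeta$, and let $Q$ be its support. Set
\[h(x,y)=\frac1{\kappa D}\sum_{i\le D}|x_i-y_i|^p,\qquad d=h^{1/p}.\]
Then $(Q,d)$ is isometric to a subset of $L_p$.

\begin{lemma}\label{conflict}
There is $\gamma=\gamma(p)\in(0,1)$ such that the following holds for all small $\eps$ and all $D$ large in terms of $\eps$. Let $(X,F)$ and $(Y,F')$ be independent. Suppose that $X,Y\in Q$ have laws at most $e^{\gamma D}P$, and that $F,F'$ are Euclidean vectors with squared norms at most $(1+\gamma)/2$. Then
\[\Pr\Big[\big|\,\|F-F'\|^2-d(X,Y)^2\big|>\eps\Big]\ge c\eps^2e^{-C\eps^2D}.\]
\end{lemma}

\begin{proof}
Let $U(x)=D^{-1/2}(e_{x_i})_{i\le D}$, where $e_{-1},e_0,e_1$ are orthonormal. This is a unit vector, and $h(x,y)=\ip{U(x)}{TU(y)}$ for a symmetric matrix $T$ of norm at most $C$.

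Apply Lemma \ref{decomp} to the laws of $X$ and of $Y$, with $q=2$, $V=0$ and $\lambda=\gamma D$. Leave the conditional laws of $F$ given $X$, and of $F'$ given $Y$, unchanged. At the cost of a factor $4$ in the conclusion, we may then assume that both laws are $\gamma D$-flat and at most $e^{12\gamma D}P$.

By (F3), we can adjoin $G$ and $G'$, each with law $P$, so that the triples $(G,X,F)$ and $(G',Y,F')$ are independent and
\begin{equation}\label{close}
\E\|U(X)-U(G)\|^2\le2\sqrt{6\gamma},\qquad\E\|U(Y)-U(G')\|^2\le2\sqrt{6\gamma}.
\end{equation}
For $0\le t\le2\delta$, let $\E_t$ denote expectation after reweighting by the density
\[\prod_{i\le D}\big(1+t\phi(G_i)\phi(G'_i)\big).\]
This preserves the law of each triple. The density has second moment $(1+t^2)^D\le e^{t^2D}$, and so its relative entropy is at most $t^2D$.

Let $\Phi$ be a vector-valued function of the first triple and $\Phi'$ one of the second. The products $\prod_{i\in I}\phi(G_i)$, for $I\subseteq\{1,\dots,D\}$, are orthonormal. Expanding the density and using Cauchy--Schwarz and Bessel's inequality gives
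\begin{equation}\label{bessel}
\big|(\E_t-\E_0)\ip\Phi{\Phi'}\big|\le t\,\big(\E\|\Phi\|^2\,\E\|\Phi'\|^2\big)^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{hilbert}
\big|(\E_t-\E_0)\|F-F'\|^2\big|\le(1+\gamma)t.
\end{equation}

By the definitions, $\E_0h(G,G')=1$ and $(\E_t-\E_0)h(G,G')=-\Lambda t$. Also,
\[h(X,Y)-h(G,G')=\ip{U(X)-U(G)}{TU(Y)}+\ip{TU(G)}{U(Y)-U(G')}.\]
Write $h$ for $h(X,Y)$, and let $h_0=\E_0h$. By \eqref{close} and \eqref{bessel},
\[h_0=1+O(\gamma^{1/4}),\qquad\E_th-h_0=-t\big(\Lambda+O(\gamma^{1/4})\big).\]

To pass from $h$ to $d^2=h^{2/p}$, note that
\[h-h_0=\ip{U(X)-\E U(X)}{TU(Y)}+\ip{T\,\E U(X)}{U(Y)-\E U(Y)}.\]
Applying property (a) first to $X$ and then to $Y$ gives $\E_0e^{s(h-h_0)}\le e^{Cs^2/(\gamma D)}$ for all real $s$. Hence $\E_0e^{c\gamma D(h-h_0)^2}\le2$. By the variational formula for entropy, both $\E_0(h-h_0)^2$ and $\E_t(h-h_0)^2$ are at most $(t^2D+1)/(c\gamma D)$, which is $O(t^2/\gamma)$ when $D\ge t^{-2}$. For small $\gamma$ we have $h_0\in[\frac12,2]$. On the bounded range of $h$, the function $h^{2/p}$ then differs from its tangent at $h_0$ by at most $C(h-h_0)^2$. Therefore
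\begin{equation}\label{lp}
(\E_t-\E_0)\,d(X,Y)^2=-t\big(2\Lambda/p+O(\gamma^{1/4})\big)+O(t^2/\gamma).
\end{equation}

Let $W=\|F-F'\|^2-d(X,Y)^2$. Fix $\gamma$ small in terms of $p$, and take $t=6\eps/g$. For small $\eps$, \eqref{hilbert} and \eqref{lp} give $(\E_t-\E_0)W\ge gt/2=3\eps$. Let $\beta_t$ be the probability that $|W|>\eps$ under the reweighted law. Since $|W|\le C$, we get $\beta_t+\beta_0\ge c\eps$. By Cauchy--Schwarz, both $\beta_t$ and $\beta_0$ are at most $\beta_0^{1/2}e^{t^2D/2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By enlarging $C_p$, we may assume that $\eps$ is small. Let $p\ne2$, and draw $n$ independent points from $P$ with $D=\lceil C_0\log n\rceil$. Choose $C_0=C_0(p)$ so large that $\eta:=e^{-\gamma D}\le n^{-2}$ and that, by Hoeffding's inequality, all squared distances lie in $[\frac12,1+\gamma]$ with probability tending to one. Assume that they do. In particular, the points are distinct.

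\medskip\noindent\textbf{Step 1: Discretizing the embedding.} Let $\mathcal N$ be an $\eps$-net of the ball of squared radius $(1+\gamma)/2$ about the origin, in the dimension given by (F4). We may take $\log|\mathcal N|=O_\eps(D)$. Give $\Omega=Q\times\mathcal N$ the product $M$ of $P$ and the uniform measure. Every atom of $M$ is at least $e^{-O_\eps(D)}$. Say that $(x,a)$ and $(y,b)$ \emph{conflict} if
\[\big|\,\|a-b\|^2-d(x,y)^2\big|>16\eps.\]
Let $\beta=c\eps^2e^{-C\eps^2D}$ be the bound of Lemma \ref{conflict} with $16\eps$ in place of $\eps$.

Suppose that $S$ is a subset of the sample with $c_2(S)\le1+\eps$. By (F4), it has a nonexpanding embedding in the space containing $\mathcal N$, with distortion at most $(1+\eps)^2$. This changes squared distances by at most $8\eps$. By Jung's theorem, a translate of the image lies in the ball. Rounding to $\mathcal N$ changes squared distances by at most a further $8\eps$. So there is a map $f:S\to\mathcal N$ whose graph contains no conflict.

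\medskip\noindent\textbf{Step 2: Enclosing $S$ in a small set.} Maintain $\mathcal C\subseteq\Omega$, initially $\Omega$, and $Z\subseteq Q$, initially empty. Throughout, every $x\in S$ will satisfy $x\in Z$ or $(x,f(x))\in\mathcal C$. While $\mathcal C$ is nonempty, let $\pi$ be the marginal of $M(\cdot\mid\mathcal C)$ on $Q$, and put
\[Z_1=\{x:\pi(x)>P(x)/(2\eta)\},\qquad\text{so that }P(Z_1)\le2\eta.\]

\noindent\textbf{Case 1: $\pi(Z_1)\ge\frac12$.} Add $Z_1$ to $Z$, and delete $Z_1\times\mathcal N$ from $\mathcal C$. This at least halves $M(\mathcal C)$.

\smallskip\noindent\textbf{Case 2: $\pi(Z_1)<\frac12$.} Let $\mathcal C'=\mathcal C\setminus(Z_1\times\mathcal N)$. The marginal of $M(\cdot\mid\mathcal C')$ on $Q$ is at most $P/\eta$. Let $Z_2$ be the set of $x\in Q$ for which some $(x,a)\in\Omega$ conflicts with less than a fraction $\beta$ of $\mathcal C'$, measured by $M$. Then $P(Z_2)<\eta$. Otherwise, drawing $X$ from $P(\cdot\mid Z_2)$ and letting $F$ be the corresponding $a$ would contradict Lemma \ref{conflict}. If $S\subseteq Z_2$, add $Z_2$ to $Z$ and stop. If not, choose $x\in S\setminus Z_2$, record $(x,f(x))$, and delete from $\mathcal C$ everything that conflicts with it. This deletes no point of the graph of $f$, and it multiplies $M(\mathcal C)$ by at most $1-\beta/2$.

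\smallskip
Case 1 occurs $O_\eps(D)$ times, and $O_\eps(D/\beta)$ points are recorded. At the end, $S\subseteq Z$ and $P(Z)=O_\eps(D\eta)$, which is at most $1/(en)$ for large $n$. The list of recorded points determines $Z$, since the procedure can be replayed from it, stopping if Case 2 is reached with the list exhausted. Hence $Z$ belongs to a family of at most $\exp(O_\eps(D^2/\beta))$ sets, and this family does not depend on the sample.

\medskip\noindent\textbf{Step 3: A union bound.} A fixed member $Z$ of the family contains $m$ or more sample points with probability at most $(nP(Z))^m\le e^{-m}$. So with probability tending to one, every member contains $O_\eps(D^2/\beta)$ sample points. For such a sample and large $n$,
\[|S|\le O_\eps(D^2)\,e^{C\eps^2D}\le n^{C_p\eps^2}.\]
This proves (i), and with it (ii) for $p\ne2$.

For $p=2$, take the set constructed for $p=1$. It lies in $\{-1,1\}^D$, where the $\ell_1$ distance is proportional to the square of the $\ell_2$ distance. The square of an ultrametric is an ultrametric. So a subset with $c_U\le1+\eps$ in $\ell_2$ has $c_2\le(1+\eps)^2\le1+3\eps$ in $\ell_1$, and the case $p=1$ applies.
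\end{proof}

\subsection{Proof of Proposition \ref{renorm}}

\begin{proof}
Choose $s$ with $(1+\delta)\sqrt{1-1/s}>1+\eps$. Let $H$ be the graph made of two disjoint $s$-cliques with no edges between them. A set of $m\ge2s$ vertices contains $\Omega_s(m^2)$ sets of size $2s$, any two of which share at most one vertex. In a uniformly random graph on $n$ vertices, it therefore has no induced copy of $H$ with probability $e^{-\Omega_s(m^2)}$. By a union bound, there is an $n$-vertex graph $G_n$ in which every set without an induced $H$ has $O_s(\log n)$ vertices.

Let $G$ be the disjoint union of the graphs $G_n$, with vertex set $\mathbb N$. For $x\in\ell_2$, define
\[\|x\|=\max\Big\{\frac{\|x\|_2}{\sqrt2},\ \frac{1+\delta}2\sup_{ij\in G}|x_i-x_j|\Big\}.\]
This norm lies between $\|x\|_2/\sqrt2$ and $(1+\delta)\|x\|_2/\sqrt2$. Two basis vectors are at distance $1+\delta$ if they are adjacent in $G$, and at distance $1$ otherwise. For any points $a_1,\dots,a_s,b_1,\dots,b_s$ of Hilbert space,
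\[\sum_{i,j}\|a_i-b_j\|_2^2-\sum_{i<j}\big(\|a_i-a_j\|_2^2+\|b_i-b_j\|_2^2\big)=\Big\|\sum_ia_i-\sum_ib_i\Big\|_2^2\ge0.\]
Hence the basis vectors of an induced $H$ have $c_2\ge(1+\delta)\sqrt{1-1/s}>1+\eps$. The basis vectors of $G_n$ form the required set.
\end{proof}

\end{document}
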